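# Logarithmic distortion of fillings in subsets of metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basso, Wenger and Young showed that a closed quasiconvex set $X$ of finite Nagata dimension is isoperimetrically undistorted in every complete ambient space $Y$, provided $X$ is Lipschitz connected or has Euclidean isoperimetric inequalities. We study what happens without the dimension hypothesis. Filling a $k$-cycle in $X$ instead of $Y$ costs a factor of at most $C(\log N/\log\log N)^p$, where $N$ is the isoperimetric ratio of the cycle in $Y$, and $p=1$ for $k=1$, $p=k+1$ for $k\ge2$. For $k=1$ this rate is attained by Hilbert space. For $k\geq 2$ it is attained up to one factor $\log\log N$. Thus the dimension hypothesis cannot simply be omitted, and the exponent $p$ is optimal for every $k$. We also recover the original theorem, with a constant that is polylogarithmic in the dimension.

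## 1. Introduction

### 1.1. Overview

A subset $X$ of a metric space $Y$ is isoperimetrically undistorted if the filling volume of a cycle in $X$ is at most a constant multiple of its filling volume in $Y$. Young [You] proved a result of this kind for Lipschitz connected subsets of spaces of finite Nagata dimension. Basso, Wenger and Young removed all restrictions on the ambient space. By [BWY, Theorem 1.1], a closed quasiconvex subset of finite Nagata dimension is undistorted up to dimension $k+1$ if it has one of the following properties.

- $(\mathrm{LC}_k)$: for $0\le m\le k$, every $\ell$-Lipschitz map $S^m\to X$ has a $C\ell$-Lipschitz extension to the ball.
- $(\mathrm{EI}_k)$: for $1\le m\le k$, every $m$-cycle $T$ satisfies $\operatorname{Fillvol}_X(T)\le C\,\mathbf M(T)^{(m+1)/m}$.

Here cycles and fillings are integral currents in the sense of [AK], $\mathbf M$ is the mass, and $\operatorname{Fillvol}_X(T)$ is the infimal mass of a filling in $X$.

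Finite dimension enters their proof through the Federer–Fleming deformation theorem. Stadler [Sta] recently removed it, for CAT(0) spaces, from the approximation result [BWY, Corollary 1.5]. I am not aware of an earlier distortion bound that requires no dimension hypothesis, or of an earlier example showing that the hypothesis is needed. This paper provides both.

### 1.2. Almost undistorted fillings and a first application

Fix $k\ge1$ and put
$$
\mathcal L(t)=\frac{\log (t+16)}{\log\log (t+16)},\qquad p=\begin{cases}1&\text{if }k=1,\\ k+1&\text{if }k\ge2.\end{cases}
$$
The *data* of $X$ are $k$, the quasiconvexity constant, and the constant in $(\mathrm{LC}_k)$ or $(\mathrm{EI}_k)$. They involve no dimension of $X$.

**Theorem 1.1.** *Let $X$ be a closed quasiconvex subset of a complete metric space $Y$, and assume that $X$ has $(\mathrm{LC}_k)$ or $(\mathrm{EI}_k)$. If $T\in\mathbf I_k(X)$ is a cycle and $F>0$ satisfies $\operatorname{Fillvol}_Y(T)\le F$, then*
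$$
\operatorname{Fillvol}_X(T)\le C\,F\cdot\mathcal L\big(\mathbf M(T)^{k+1}/F^k\big)^{p},
$$
*where $C$ depends only on the data of $X$.*

A space has Nagata dimension $\le n$ with constant $c\ge1$ if for each $s>0$ it has a cover by sets of diameter $\le cs$ such that every set of diameter $\le s$ meets at most $n+1$ of them.

**Theorem 1.2.** *Let $X,Y,T$ be as in Theorem 1.1. If $\operatorname{spt}T$ has Nagata dimension $\le n$ with constant $c$, then*
$$
\operatorname{Fillvol}_X(T)\le C\big(c\log(n+2)\big)^p\operatorname{Fillvol}_Y(T),
$$
*where $C$ depends only on the data of $X$.*

Since $0$-cycles are handled by quasiconvexity alone, this is a quantitative form of [BWY, Theorem 1.1]. For bounded supports, [BWY, Theorem 5.1] already needs only the dimension of the support. A logarithmic dependence on $n$ is known for Lipschitz extensions into Banach spaces [Bas].

Wenger [We2] proved the following statement for spaces with local coning inequalities.

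**Corollary 1.3.** *Let $X$ be a complete quasiconvex metric space with $(\mathrm{LC}_k)$ or $(\mathrm{EI}_k)$. If cycles $T_i\in\mathbf I_k(X)$ of uniformly bounded mass converge weakly to $0$, then $\operatorname{Fillvol}_X(T_i)\to0$.*

Indeed, [We2, Theorem 1.4] gives this conclusion in the Banach space $Y=\ell_\infty(X)$, and Theorem 1.1 transfers it to $X$.

### 1.3. Sharpness

**Theorem 1.4.** *For each $k\ge1$ there are a Banach space $Y$, a closed set $X\subset Y$ having $(\mathrm{LC}_m)$ for all $m$, and $c_0>0$ with the following property. For all large $N$ there are a cycle $T\in\mathbf I_k(X)$, supported on at most $N$ affine $k$-simplices, and $F>0$ such that $\operatorname{Fillvol}_Y(T)\le F$, $\mathbf M(T)^{k+1}/F^k\le N$, and*
$$
\operatorname{Fillvol}_X(T)\ge c_0F\cdot\begin{cases}\mathcal L(N)&\text{if }k=1,\\ \mathcal L(N)^{k+1}/\log\log N&\text{if }k\ge2.\end{cases}
$$
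*For $k=1$ one can take $X=\ell_2$, isometrically embedded in $Y=\ell_\infty$.*

Thus Theorem 1.1 is sharp up to a constant for $k=1$. For $k\ge2$ the exponent is optimal, but one factor $\log\log N$ remains between the bounds, and I do not know the exact order.

The exponent in Theorem 1.2 is also optimal. Covering by $s$-balls around an $s$-net shows that a union of $N$ affine $k$-simplices has Nagata dimension $\le C_kN$ with constant $2$.

### 1.4. Outlines of proof

As in [You] and [BWY], we replace a filling in $Y$ by simplices with vertices in $X$. The deformation theorem is replaced by iterated slicing along a random partition. Such partitions are standard in computer science [Bar]. Lee and Naor [LN] used them for Lipschitz extension, and the idea of gaining a factor $\log\log N$ by varying the scale is theirs. With real coefficients, a comparable tool is Gromov's smoothing [Gr1]. For $k=1$ we save a further factor by joining short arcs into long curves.

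The Hilbert space example exploits a badly complemented subspace, in the spirit of [JLS]. For $k\ge2$ we build a tower of branched covers of a cube which is negatively curved at each of many scales. It uses hyperbolic Coxeter groups of the kind found by Januszkiewicz and Świątkowski [JS]. Iterated branched covers of cubes appear, for a different purpose, in [KS].

### 1.5. Structure of the paper

Section 2 collects preliminaries and Section 3 constructs the random approximation. Theorems 1.1 and 1.2 are proved in Section 4. Theorem 1.4 is proved in Section 5 for $k=1$ and in Section 6 for $k\ge2$.

## 2. Preliminaries

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the data of $X$. In Sections 5 and 6, $C$ depends only on $k$. Closed neighborhoods are denoted by $B(A,r)$. The function $\mathcal L\ge 1$ is increasing, and $\mathcal L(at)\le\mathcal L(t)+\log a$ for $a\ge1$.

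### 2.1. Currents

We follow the conventions of [BWY, Section 3] and use four standard facts.

**(F1)** Let $U\in\mathbf I_m(Y)$, $m\ge1$, and let $u$ be $1$-Lipschitz. For almost every $t$, the slice $\langle U,u,t\rangle=\partial(U\llcorner\{u\le t\})-(\partial U)\llcorner\{u\le t\}$ is an integral current supported in $\operatorname{spt}U\cap\{u=t\}$. Moreover $\int\|\langle U,u,t\rangle\|\,dt\le\|U\|$ as measures [AK, Theorems 5.6 and 5.7].

**(F2)** Banach spaces have $(\mathrm{EI}_m)$ with a constant depending only on $m$ [We1]. If $\operatorname{spt}U\subset B(x,R)$ in a Banach space, the cone $x*U$ satisfies $\partial(x*U)=U-x*\partial U$ and $\mathbf M(x*U)\le R\,\mathbf M(U)$ [BWY, Section 3.3].

**(F3)** An integral $1$-cycle $U$ is the sum of countably many closed Lipschitz curves in $\operatorname{spt}U$ of total length $\mathbf M(U)$ [BDP, Theorem 5.3].

**(F4)** An integral $m$-current $U$ can be written as $\sum_i\varphi_{i\#}[\![\theta_i]\!]$, where the $\varphi_i$ are $1$-Lipschitz maps on compact subsets of $\mathbb R^m$ and $\sum\|\theta_i\|_{L^1}\le C_m\mathbf M(U)$. This follows from [AK, Theorems 4.5 and 9.5] and John's theorem.

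All chain complexes are augmented. The group in degree $-1$ is the coefficient ring, and the boundary of a $0$-chain is its total multiplicity.

### 2.2. Simplicial chains

Let $C_m(X)$ be the group of finite integer combinations of oriented simplices $[x_0,\dots,x_m]$ with arbitrary vertices in $X$. The symbol is alternating and vanishes if two vertices coincide. We write $|c|$ for the sum of the absolute values of the coefficients of $c$. The *mesh* of $c$ is the largest diameter of a simplex occurring in it. The cone $x*[x_0,\dots,x_m]=[x,x_0,\dots,x_m]$ satisfies $\partial(x*c)=c-x*\partial c$.

If $X$ lies in a Banach space $Y$, affine simplices define a chain map $\operatorname{Aff}\colon C_m(X)\to\mathbf I_m(Y)$ which commutes with cones. The next lemma is a variant of [BWY, Proposition 3.8].

**Lemma 2.1.** *Let $X\subset Y$ be as in Theorem 1.1, with $Y$ a Banach space. There is a chain map $\Lambda\colon C_m(X)\to\mathbf I_m(X)$, $m\le k+1$, such that $\mathbf M(\Lambda c)\lesssim\operatorname{mesh}(c)^m|c|$ for $m\ge1$, and such that every $k$-cycle $z$ satisfies*
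$$\operatorname{Fillvol}_Y(\Lambda z-\operatorname{Aff}z)\lesssim\operatorname{mesh}(z)^{k+1}|z|.$$

*Proof.* Send vertices to points and edges to the curves given by quasiconvexity. Under $(\mathrm{EI}_k)$, inductively let $\Lambda\sigma$ be an isoperimetric filling of $\Lambda\partial\sigma$. Under $(\mathrm{LC}_k)$, extend over successive skeleta to obtain compatible $C\operatorname{diam}(\sigma)$-Lipschitz simplices, and take the induced currents.

Next put $h=0$ on vertices. Using (F2), inductively let $h\sigma$ be a filling in $Y$ of $\Lambda\sigma-\operatorname{Aff}\sigma-h\partial\sigma$ of mass $\lesssim\operatorname{diam}(\sigma)^{\dim\sigma+1}$. Then $\partial hz=\Lambda z-\operatorname{Aff}z$. ∎

For a $k$-cycle $z\in C_k(X)$ put $\operatorname{fill}(z)=\operatorname{Fillvol}_X(\Lambda z)$. This is subadditive, and
$$
\operatorname{fill}(\partial c)\lesssim\operatorname{mesh}(c)^{k+1}|c|.\tag{2.1}
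$$

## 3. Random simplicial approximation

In this section $X\subset Y$ are as in Lemma 2.1 and $K\subset Y$ is closed.

**Definition 3.1.** An *$(s,\lambda)$-cover* of $K$ consists of nonempty sets $A_1,\dots,A_n\subset Y$ covering $K$, points $x_i\in X$, and numbers $w>0$, $H\ge1$ with $H/w\le\lambda$, such that

- $B(A_i,w)\subset B(x_i,s)$ for all $i$;
- each $y\in K$ satisfies $d(y,A_i)<w$ for at most $e^H$ indices $i$.

Given such a cover, put $u_i=d(\cdot,A_i)$. Choose independent radii $t_i\in(0,w)$ with $\mathbb P(t_i\ge t)=(1-t/w)^H$. Let $q_i(y)=\mathbb P(t_i\ge u_i(y))$, let $g_i(y)$ be the density of $t_i$ at $u_i(y)$, and put $\eta_i=e^{-H}\mathbf 1_{\{u_i<w\}}$. For $a\in[0,1]$ we have $a^{H-1}\le e(a^H+e^{-H})$, as one sees by distinguishing $a\ge1/e$ and $a<1/e$. Hence
$$
g_i\le e\lambda(q_i+\eta_i),\qquad \sum_i\eta_i\le1\quad\text{on }K.\tag{3.1}
$$
The restrictions and slices below depend measurably on the radii, because restrictions are pointwise limits of Lipschitz cut-offs.

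**Lemma 3.2.** *Suppose that $K$ has an $(s,\lambda)$-cover.*

1. *Every $U\in\mathbf I_m(Y)$, $m\ge1$, supported in $K$ is a finite sum of integral currents $U_i$ whose supports lie in $K$ and have diameter $\le2s$, with $\sum\mathbf M(\partial U_i)\le\mathbf M(\partial U)+4e\lambda\mathbf M(U)$.*
2. *Consider countably many closed Lipschitz curves in $K$ of total length $\ell<\infty$. There is a finite Borel partition of $K$ into sets of diameter $\le 2s$ such that, after cutting the curves at no more than $2e\lambda\ell$ parameters in total, each open arc and each uncut curve lies in one part.*

*Proof.* Let $D_i=K\cap\{u_i\le t_i\}\cap\bigcap_{l<i}\{u_l>t_l\}$. By (3.1),
$$\sum_ig_i\prod_{l<i}(1-q_l)\le2e\lambda\quad\text{on }K.$$
Split off the currents $U_i=U\llcorner D_i$ in order. By (F1) and the displayed inequality, the slices created have expected total mass at most $2e\lambda\mathbf M(U)$. Each increases the total boundary mass by at most twice its own mass. This proves (1).

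For (2), cut wherever, for some $i$, one has $u_i=t_i$ and $u_l>t_l$ for all $l<i$. Elsewhere the index of the part is locally constant along the curve. The area formula and the same inequality bound the expected number of cuts by $2e\lambda\ell$. ∎

**Proposition 3.3.** *An $(s,\lambda)$-cover of $K$ assigns to each $U\in\mathbf I_m(Y)$ supported in $K$, $m\le k+1$, a random chain $\Pi U\in C_m(X)$. For given currents, $\Pi$ is almost surely additive and commutes with $\partial$. Moreover:*

1. *$\operatorname{mesh}(\Pi U)\le2s$ and $\mathbb E|\Pi U|\lesssim\lambda^m\mathbf M(U)$.*
2. *If $U$ is a $k$-cycle and $\Pi'$ is obtained independently from another $(s,\lambda)$-cover of $\operatorname{spt}U$, then $\mathbb E\operatorname{fill}(\Pi U-\Pi'U)\lesssim s^{k+1}\lambda^k\mathbf M(U)$.*
3. *If $U$ is a $k$-cycle, then $\mathbb E\operatorname{Fillvol}_Y(U-\Lambda\Pi U)\lesssim s(1+s\lambda)^k\mathbf M(U)$.*

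*Proof.* When proving (2) we may take $K=\operatorname{spt}U$. Let $K^i=K\cap\bigcap_{l<i}\{u_l\ge t_l\}$, so that $K^1=K$ and $K^{n+1}=\varnothing$. For $U$ supported in $K^i$ put
$$U'=U\llcorner\{u_i\le t_i\},\qquad U''=U-U',\qquad V=\partial U'-(\partial U)'.$$
In degree $-1$ we set $U'=0$ and $V=0$. The three objects associated with $\partial U$ are then $\partial U'-V$, $\partial U''+V$ and $-\partial V$.

In degree $-1$ let $\Pi_i=\Pi'=\mathrm{id}$ and $\Gamma_i=0$. In nonnegative degrees let $\Pi_{n+1}=\Gamma_{n+1}=0$, and define recursively
$$
\begin{aligned}
\Pi_iU&=\Pi_{i+1}U''+x_i*\Pi_{i+1}V,\\
\Gamma_iU&=x_i*\Pi'U'+\Gamma_{i+1}U''-x_i*\Gamma_{i+1}V.
\end{aligned}
$$
Put $\Pi=\Pi_1$. By (F1) these chains are almost surely defined, and they are additive in $U$. Downward induction gives
$$\partial\Pi_iU=\Pi_{i+1}(\partial U''+V)-x_i*\Pi_{i+1}\partial V=\Pi_i\partial U$$
and
$$
\begin{aligned}
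(\partial\Gamma_i+\Gamma_i\partial)U&=\Pi'U'+(\Pi'-\Pi_{i+1})U''+x_i*\big((\Pi'-\Pi_{i+1})V-\Pi'V\big)\\
&=\Pi'U-\Pi_iU.
\end{aligned}
$$
The same induction shows that each simplex of $\Pi_iU$ or $\Gamma_iU$ lies in $B(y,s)$ for some $y\in\operatorname{spt}U$.

All three estimates come from one recursion. Suppose that a nonnegative quantity $\Phi_i(U)$, defined for $U$ of degree $m\ge0$, is bounded by
$$\Phi_{i+1}(U'')+b\,\Phi_{i+1}(V)$$
plus a term of conditional expectation at most $c_m\mathbf M(U')$. The term with $V$ is omitted for $m=0$, and $\Phi_{n+1}=0$. Put $a_{-1}=0$, $a_m=c_m+e\lambda b\,a_{m-1}$, and $P_i=\prod_{l\ge i}(1+\eta_l)$. Then
$$\mathbb E\,\Phi_i(U)\le a_m\int P_i\,d\|U\|\le e\,a_m\mathbf M(U).\tag{3.2}$$
To see this, condition on $t_i$, apply the induction hypothesis and (F1), and use
$$c_mq_i+a_m(1-q_i)P_{i+1}+b\,a_{m-1}g_iP_{i+1}\le a_m(1+\eta_i)P_{i+1}=a_mP_i.$$

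For $\Phi_i=|\Pi_i(\cdot)|$ take $b=c_0=1$ and $c_m=0$ for $m\ge1$. This gives (1). For $\Phi_i=|\Gamma_i(\cdot)|$ take $b=1$ and $c_m=C\lambda^m$. With (2.1), this gives (2).

For (3), repeat the definition of $\Gamma_i$ with the identity in place of $\Pi'$ and with the cones of (F2). The same computation yields $\partial\Gamma_1+\Gamma_1\partial=\mathrm{id}-\operatorname{Aff}\Pi$. By induction and convexity of balls, $\Gamma_iU$ is a finite sum of currents each supported in some $B(y,2s)$ with $y\in\operatorname{spt}U$. Hence $\Gamma_{i+1}V$ is supported in $B(x_i,3s)$. Apply (3.2) to $\mathbf M(\Gamma_i(\cdot))$ with $b=3s$ and $c_m=s$, and then use (1) and Lemma 2.1. ∎

The next lemma is the source of the factor $\log\log$.

**Lemma 3.4.** *Suppose that $K$ is covered by at most $N$ balls of radius $r$ centered in $X$. Let $L=\log(N+16)$, $\theta=1/(4k+4)$ and $a\ge1$. Every $U\in\mathbf I_{k+1}(Y)$ supported in $K$ is a finite sum of integral currents $U_l$ supported in $K$ such that*
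$$\sum\mathbf M(U_l)=\mathbf M(U),\qquad\sum\mathbf M(\partial U_l)\lesssim\mathbf M(\partial U)+r^{-1}\mathbf M(U)\log L,$$
*and $\operatorname{spt}U_l$ has an $(s_l,\lambda_l)$-cover with $ar\le s_l\lesssim arL^\theta$ and $s_l\lambda_l\lesssim\mathcal L(N)$.*

*Proof.* Let $\nu$ be the counting measure on the set of centers. Put $J=\lceil\theta\log L/\log11\rceil$, $\rho_l=11^lar$ and $H=\max\{1,L/J\}\lesssim\mathcal L(N)$. For $0\le l<J$, let $Z_l$ be the set of centers $z$ with
$$\nu(B(z,\rho_{l+1}))\le e^H\nu(B(z,\rho_l)).$$
Since $e^{HJ}\ge N$, every center lies in some $Z_l$. Successively split off from $U$ the part $U_l$ lying in $B(Z_l,\tau_l)$. By (F1), we can choose $\tau_l\in(r,2r)$ so that the slice has mass at most $\mathbf M(U)/r$. This gives the mass bounds.

Choose a maximal subset $\{x_i\}$ of $Z_l$ with pairwise distances $>2\rho_l$. The balls $A_i=B(x_i,4\rho_l)$ cover $\operatorname{spt}U_l$. Take $w=\rho_l$ and $s_l=5\rho_l$. Given $y$, consider the indices with $d(y,A_i)<w$, and let $i_0$ minimize $\nu(B(x_i,\rho_l))$ among them. The corresponding balls $B(x_i,\rho_l)$ are disjoint and lie in $B(x_{i_0},\rho_{l+1})$. So there are at most $e^H$ such indices, and we may take $\lambda_l=H/\rho_l$. ∎

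## 4. Proofs of Theorems 1.1 and 1.2

### 4.1. Decomposition into layers

Assume $T\neq0$, and let $F>0$ satisfy $F\ge\operatorname{Fillvol}_Y(T)$. Enlarging the ambient space, we may assume that $Y=\mathbb R\times Y_0$ with $Y_0$ a Banach space, that $X\subset\{0\}\times Y_0$, and that $T$ has a filling $S^0$ in $Y_0$ of mass at most $2F$. Put
$$\rho=d(\cdot,\operatorname{spt}T),\qquad\varepsilon=F/\mathbf M(T),\qquad N=F/\varepsilon^{k+1}=\mathbf M(T)^{k+1}/F^k,\qquad r_j=6\cdot2^j\varepsilon.$$

**Lemma 4.1.** *For $j\in\mathbb Z$ there are compact sets $K_j\subset\{\rho<r_j\}$, empty for large $j$, and currents $S_j\in\mathbf I_{k+1}(Y)$, $T_j\in\mathbf I_k(Y)$ such that:*

1. *$\partial S_j=T_j-T_{j+1}$, $\partial T_j=0$, and $\operatorname{Fillvol}_Y(T-T_j)\to0$ as $j\to-\infty$.*
2. *$K_j$ contains the supports of $S_j,T_j,T_{j+1}$. It is covered by at most $N_j=C2^{-j(k+1)}N$ balls of radius $r_j$ centered in $X$.*
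3. *The numbers $m_j=\mathbf M(S_j)+r_j(\mathbf M(T_j)+\mathbf M(T_{j+1}))$ satisfy $\sum_j\max\{1,2^{-j/2}\}\,m_j\lesssim F$.*

*Proof.* Let $\omega=\max\{1,(\varepsilon/\rho)^{1/2}\}$ and $\mathbf M_\omega(S)=\int\omega\,d\|S\|$. As in [BWY, Lemma 5.4], consider the filling $[\![\varepsilon]\!]\times S^0-[\![0,\varepsilon]\!]\times T$. Its weighted mass is at most
$$2F+C\,\mathbf M(T)\int_0^\varepsilon(\varepsilon/t)^{1/2}dt\lesssim F.$$

We next obtain a lower density bound by the method of [AK] and [We1]. The integral fillings of $T$ of finite weighted mass form a complete metric space with distance $\mathbf M_\omega(S-S')$. Ekeland's principle [Eke] gives a filling $S$ with $\mathbf M_\omega(S)\lesssim F$ such that
$$\mathbf M_\omega(S)\le\mathbf M_\omega(S')+\tfrac12\mathbf M_\omega(S-S')$$
for every filling $S'$.

Let $y\in\operatorname{spt}S$, $0<t<\rho(y)/2$, $B=B(y,t)$ and $v(t)=\|S\|(B)$. For almost every $t$, (F1) and (F2) give a filling $W$ of $\partial(S\llcorner B)$ with $\mathbf M(W)\lesssim v'(t)^{(k+1)/k}$. Applying the $2$-Lipschitz radial retraction, we may assume $\operatorname{spt}W\subset B$. Comparison with $S'=S-S\llcorner B+W$ gives $\mathbf M_\omega(S\llcorner B)\le3\mathbf M_\omega(W)$. Since $\omega$ varies by a factor less than $2$ on $B$, we get $v\lesssim(v')^{(k+1)/k}$. Integrating,
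$$\|S\|(B(y,t))\gtrsim t^{k+1}\qquad(0<t<\rho(y)/2).\tag{4.1}$$

Let $K_j=\operatorname{spt}S\cap\{2^j\varepsilon\le\rho\le2^{j+2}\varepsilon\}$. By (4.1), $K_j$ is totally bounded, and a maximal $2^j\varepsilon$-separated subset has at most $N_j$ points. Moving these points to $\operatorname{spt}T$ gives the required cover.

By (F1), choose $\tau_j\in(2^j\varepsilon,2^{j+1}\varepsilon)$ so that $T_j=\partial(S\llcorner\{\rho>\tau_j\})$ is integral, is supported in $\{\rho=\tau_j\}$, and satisfies
$$2^j\varepsilon\,\mathbf M(T_j)\le\|S\|(\{2^j\varepsilon<\rho<2^{j+1}\varepsilon\}).$$
Put $S_j=S\llcorner\{\tau_j<\rho\le\tau_{j+1}\}$. Then $m_j\lesssim\|S\|(K_j)$, so (3) follows from $\mathbf M_\omega(S)\lesssim F$. Finally, $T-T_j$ bounds $S\llcorner\{\rho\le\tau_j\}$, whose mass tends to $0$ because $\mathbf M_\omega(S)<\infty$. ∎

We call the setting of Theorem 1.1 *case A* and put $\Theta_j=\mathcal L(N_j)$ there. We call the setting of Theorem 1.2 *case B* and put $\Theta_j=c\log(n+2)$ there.

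**Proposition 4.2.** *There are random cycles $z_j\in C_k(X)$, equal to zero for large $j$, with*
$$\mathbb E\operatorname{fill}(z_j-z_{j+1})+\mathbb E\operatorname{Fillvol}_Y(T_j-\Lambda z_j)\lesssim\Theta_j^p\,m_j.$$

*Proof of Theorems 1.1 and 1.2.* Let $\Theta=\mathcal L(N)$ in case A and $\Theta=c\log(n+2)$ in case B. Then $\Theta_j\lesssim\Theta\max\{1,-j\}$, so $\sum\Theta_j^pm_j\lesssim\Theta^pF$. Fix an outcome with
$$\sum_j\big(\operatorname{fill}(z_j-z_{j+1})+\operatorname{Fillvol}_Y(T_j-\Lambda z_j)\big)\lesssim\Theta^pF.$$
Choose fillings $R_j\in\mathbf I_{k+1}(X)$ of $\Lambda(z_j-z_{j+1})$ with $\sum\mathbf M(R_j)\lesssim\Theta^pF$. Their sum $R$ is integer rectifiable. The boundary of $\sum_{i\ge j}R_i$ is $\Lambda z_j$. As $j\to-\infty$ we have $\operatorname{Fillvol}_Y(T-\Lambda z_j)\to0$, so $\Lambda z_j\to T$ weakly. Hence $\partial R=T$ and $R\in\mathbf I_{k+1}(X)$. In case B, finally let $F$ decrease to $\operatorname{Fillvol}_Y(T)$. ∎

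It remains to prove Proposition 4.2. When $j$ is fixed we write $r=r_j$ and $L=\log(N_j+16)$. For every $w\ge r$, the set $K_j$ has an $(s,\lambda)$-cover with
$$
(s,\lambda)=\begin{cases}(2w,\ L/w)&\text{in case A},\\ (6cw,\ 2\log(n+2)/w)&\text{in case B}.\end{cases}\tag{4.2}
$$
In case A use the balls from Lemma 4.1. In case B take a Nagata cover of $\operatorname{spt}T$ at scale $4w$. Finitely many of the open $r$-neighborhoods of its members cover $K_j$, and each ball of radius $2w$ meets at most $n+1$ members.

### 4.2. The case $k\ge2$

Let $\Pi^j$ be obtained from (4.2) with $w=r_j$, independently for different $j$, and put $z_j=\Pi^jT_j$. Then
$$z_j-z_{j+1}=\Pi^j\partial S_j+(\Pi^j-\Pi^{j+1})T_{j+1}.$$
By Proposition 3.3(2) and (3), both $\mathbb E\operatorname{fill}((\Pi^j-\Pi^{j+1})T_{j+1})$ and $\mathbb E\operatorname{Fillvol}_Y(T_j-\Lambda z_j)$ are $\lesssim L^km_j$ in case A and $\lesssim\Theta_j^{k+1}m_j$ in case B. This suffices for these two terms.

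In case B, Proposition 3.3(1) and (2.1) also give $\mathbb E\operatorname{fill}(\Pi^j\partial S_j)\lesssim\Theta_j^{k+1}m_j$.

In case A, write $S_j=\sum U_l$ by Lemma 3.4 with $a=1$. Let $\Pi'_l$ be obtained independently from the $(s_l,\lambda_l)$-cover of $\operatorname{spt}U_l$. Then
$$\Pi^j\partial U_l=\partial\Pi'_lU_l+(\Pi^j-\Pi'_l)\partial U_l,$$
and both covers involved are $(CrL^\theta,CL/r)$-covers of $\operatorname{spt}U_l$. Therefore
$$
\begin{aligned}
\mathbb E\operatorname{fill}(\Pi^j\partial S_j)&\lesssim\sum_l\Big((s_l\lambda_l)^{k+1}\mathbf M(U_l)+rL^{k+1/4}\mathbf M(\partial U_l)\Big)\\
&\lesssim\big(\Theta_j^{k+1}+L^{k+1/4}\log L\big)m_j\lesssim\Theta_j^{k+1}m_j.
\end{aligned}
$$
This proves Proposition 4.2 for $k\ge2$. ∎

### 4.3. The case $k=1$

Fix any map $\pi\colon Y\to X$ with $\|\pi(y)-y\|\le2d(y,X)$. Let $\gamma$ be a countable family of closed Lipschitz curves of total length $\ell<\infty$, and let $[\![\gamma]\!]$ be the induced cycle.

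An *$r$-marking* of $\gamma$ is a finite set of parameters such that the arcs between consecutive marks, and the unmarked curves, have length at most $r$. Its *polygon* is the cycle $\sum[\pi(y),\pi(y')]\in C_1(X)$, summed over these arcs, where $y$ and $y'$ are the initial and final points.

There is always an $r$-marking with at most $2\ell/r$ marks. On each curve longer than $r$, place equally spaced marks whose number is a power of two and whose spacing lies in $(r/2,r]$. We call such a marking *standard*.

**Lemma 4.3.** *Let $\gamma$ lie in a closed set $K\subset B(X,r)$. Let $z$ be the polygon of an $r$-marking with $b$ marks, and let $s\ge r$.*

1. *$\operatorname{Fillvol}_Y([\![\gamma]\!]-\Lambda z)\lesssim r^2b+r\ell$.*
2. *If every curve has diameter at most $2s$, then $\operatorname{fill}(z)\lesssim r^2b+s\ell$.*
3. *If $[\![\gamma]\!]=0$ and $K$ has an $(s,\lambda)$-cover, then $\operatorname{fill}(z)\lesssim r^2b+(s+r^2\lambda)\ell$.*

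*Proof.* (1) Join each marked point $y$ to $\pi(y)$ by a segment. This splits $[\![\gamma]\!]-\Lambda z$ into $b$ cycles of mass $\lesssim r$ and the unmarked curves. Now apply (F2).

(2) Adding a mark changes the polygon by the boundary of at most one triangle, of diameter $\le5r$. Passing to a common refinement, we see that two $r$-markings with $b$ and $b'$ marks satisfy
$$\operatorname{fill}(z-z')\lesssim r^2(b+b').\tag{4.3}$$
So we may assume that the marking is standard. On a curve of length $\ell_0$ with spacing $t$, deleting every second mark costs $\lesssim(\ell_0/t)\min\{t,s\}^2$, by (2.1). Repeat until one mark remains, at which point the polygon is zero. The spacing doubles at each step, so the total cost is $\lesssim s\ell_0$.

(3) By (4.3), we may use a standard marking together with the cuts from Lemma 3.2(2). This has $\lesssim\ell/r+\lambda\ell$ marks. Let $D$ be one part of the partition. The arcs and unmarked curves in $D$ add up to $[\![\gamma]\!]\llcorner D=0$. Taking boundaries, each point is the initial point of as many arcs in $D$ as it is the final point of. These arcs can therefore be reassembled into closed curves of diameter at most $2s$. Doing this for every $D$ changes neither the polygon, nor the total length, nor the number of marks. Now apply (2). ∎

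*Proof of Proposition 4.2 for $k=1$.* Decompose $T_j$ by (F3), and let $z_j$ be the polygon of a standard $(r_j/2)$-marking. Lemma 4.3(1) gives $\operatorname{Fillvol}_Y(T_j-\Lambda z_j)\lesssim m_j$.

Fix $j$. We choose an $(s,\lambda)$-cover of $K_j$ and a decomposition $S_j=\sum U_l$ as follows.

- In case A, use (4.2) with $w=r\sqrt L$, and Lemma 3.4 with $a=\sqrt L$. Then $s_l\lesssim rL^{5/8}$.
- In case B, use (4.2) with $w=2r\log(n+2)$. Take the single piece $U_1=S_j$ with $(s_1,\lambda_1)=(s,\lambda)=(12\Theta_jr,1/r)$.

In both cases $s+r^2\lambda\lesssim\min\{s_l,\Theta_jr\}$ and $s_l\lambda_l\lesssim\Theta_j$.

Cut each $U_l$ by Lemma 3.2(1), and decompose the boundaries of the pieces by (F3). This represents $\partial U_l$ by curves of diameter at most $2s_l$ and total length $\ell_l\lesssim\mathbf M(\partial U_l)+\lambda_l\mathbf M(U_l)$. Let $z'$ be the polygon of a standard $r$-marking of all these curves. By Lemma 4.3(2), $\operatorname{fill}(z')\lesssim\sum s_l\ell_l$.

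The cycle $z_j-z_{j+1}-z'$ is the polygon of a family of curves representing $T_j-T_{j+1}-\partial S_j=0$. Lemma 4.3(3) therefore gives
$$
\operatorname{fill}(z_j-z_{j+1})\lesssim\Theta_jr\big(\mathbf M(T_j)+\mathbf M(T_{j+1})\big)+\sum_ls_l\ell_l\lesssim\Theta_jm_j+\sum_ls_l\mathbf M(\partial U_l).
$$
The last sum is $\lesssim L^{5/8}(\log L)\,m_j\lesssim\Theta_jm_j$ in case A, and $\lesssim\Theta_jm_j$ in case B. ∎

## 5. Distortion of Hilbert space

We prove Theorem 1.4 for $k=1$. Let $n$ be large, and write $|\cdot|$ for Euclidean norms.

**A bivector of small area.** By Kashin's theorem [Pis, Chapter 6], a random $2n$-dimensional subspace of $\mathbb R^{3n}$ satisfies $\|x\|_1\gtrsim\sqrt n\,|x|$ for all its vectors, with probability greater than $1/2$. So there is an orthogonal decomposition $\mathbb R^{3n}=E_0\oplus E_1\oplus E_2$ into $n$-dimensional subspaces such that this inequality holds on both $E_0\oplus E_1$ and $E_0\oplus E_2$.

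For $i=1,2$ give $E_i^\perp$ the norm $n^{-1/2}\inf_{e\in E_i}\|y+e\|_1$. Let $E$ be the external direct sum $E_1^\perp\oplus E_2^\perp$ with the sum norm, and let $X_0=E_0\oplus E_0\subset E$. Then $\|y\|\lesssim|y|$ on $E$ and $\|x\|\gtrsim|x|$ on $X_0$. Identify $E$ with $\mathbb R^{4n}$ by an orthonormal basis $(b_i)$ in which $b_1,\dots,b_n$ and $b_{n+1},\dots,b_{2n}$ are the two copies of one orthonormal basis of $E_0$.

Let $u_a\in E_1^\perp$ and $v_a\in E_2^\perp$ be the orthogonal projections of the standard vector $e_a\in\mathbb R^{3n}$. Then $\|u_a\|,\|v_a\|\le n^{-1/2}$. Since $\sum e_a\otimes e_a$ does not depend on the orthonormal basis,
$$\sum_au_a\wedge v_a=\sum_{i\le n}b_i\wedge b_{n+i}.$$
Put $q=n^3$, and round the coordinates of $qu_a$ and $qv_a$ to integers. This changes each of the $O(n^2)$ coefficients of $q^2\sum u_a\wedge v_a$ by an integer of size $O(nq)$. Correcting these errors by coordinate bivectors, we obtain
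$$q^2\sum_{i\le n}b_i\wedge b_{n+i}=\sum_lU_l\wedge V_l,\qquad U_l,V_l\in\mathbb Z^{4n},\qquad\sum_l\|U_l\|\,\|V_l\|\lesssim q^2.\tag{5.1}$$
The number of terms and the sizes of all coordinates are at most $n^C$.

**From bivectors to cycles.** Let $P(U,V)$ be the oriented parallelogram spanned by $U$ and $V$, and let $\tau_w$ be translation by $w$. Put
$$A=q^2\sum_{i\le n}P(b_i,b_{n+i}),\qquad A'=\sum_lP(U_l,V_l).$$
Then $\mathbf M(A')\lesssim q^2$ in $E$.

Translate the triangle $(0,U,U+U')$ along $V$. The boundary of the resulting prism shows that $P(U+U',V)-P(U,V)-P(U',V)$ is a boundary plus two terms of the form $Z-\tau_wZ$, with $w\in\{U,V\}$. Also, $P$ is alternating. Expanding (5.1) bilinearly, in at most $n^C$ steps, therefore gives
$$A-A'=\partial W+\sum_l(Z_l-\tau_{w_l}Z_l),\qquad w_l\in\mathbb Z^{4n},\qquad\sum_l\|w_l\|_1\mathbf M(Z_l)\le R,$$
for a positive integer $R\le n^C$.

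Let $\beta$ be the sum of the translations by the points of $\{1,\dots,R\}^{4n}$. After cancellation, $\beta-\beta\tau_w$ has at most $2\|w\|_1R^{4n-1}$ terms. Hence
$$\operatorname{Fillvol}_E(\partial\beta A)\lesssim q^2R^{4n}.$$
Put $R'=n^2R$, and let $\beta'$ be the sum of the translations by the points of $\{1,\dots,R'\}^{2n}\subset X_0$. Define
$$T=R^{4n}\,\partial\beta'A,\qquad F_0=q^2R^{4n}R'^{\,2n}.$$
The cycle $\partial\beta'A$ lies in $X_0$ and has mass $\lesssim nq^2R'^{\,2n-1}$. Each translation in $\beta$ has length $\lesssim nR$. So cylinders fill $T-\partial\beta\beta'A$ with total mass $\lesssim F_0$. Since also $\operatorname{Fillvol}_E(\beta'\partial\beta A)\lesssim F_0$, we get $\operatorname{Fillvol}_E(T)\lesssim F_0$.

Regard $T$ as a cycle in $\ell_2^{2n}\subset\ell_2\subset\ell_\infty$. The inclusion of $(X_0,\|\cdot\|)$ into $\ell_\infty$ is $C$-Lipschitz, and it extends coordinatewise to a $C$-Lipschitz map on $E$. Thus $\operatorname{Fillvol}_{\ell_\infty}(T)\le F:=CF_0$.

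On the other hand, the form $\sum_{i\le n}dx_i\wedge dx_{n+i}$ has comass one on $\ell_2$. Its integral over any filling of $T$ equals its integral over $R^{4n}\beta'A$, which is $nF_0$. Hence $\operatorname{Fillvol}_{\ell_2}(T)\gtrsim nF$.

Both $\mathbf M(T)^2/F$ and the number of segments of $T$ are at most $n^{Cn}$. Given a large $N$, choose $n\gtrsim\mathcal L(N)$ with $n^{Cn}\le N$. ∎

## 6. Distorted fillings in higher dimensions

Let $d=k+1\ge3$. We deduce the rest of Theorem 1.4 from a statement about finite metric spaces.

**Proposition 6.1.** *For every large integer $H$ there are a finite metric space $V$ and a nonzero chain $c^*\in C_d(V)$ with*
$$\operatorname{mesh}(c^*)\le\sqrt d,\qquad|c^*|\le e^{CH\log H},\qquad|\partial c^*|\lesssim H^{-d}|c^*|,$$
*such that every real chain $c=\sum c_\sigma\sigma$ on $V$ with $\partial c=\partial c^*$ satisfies*
$$\sum_\sigma|c_\sigma|\,(H+\operatorname{diam}\sigma)^d\gtrsim\frac{H^d}{\log H}\,|c^*|.$$

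### 6.1. Proof of Theorem 1.4 for $k\ge2$

Embed $V$ isometrically in $\ell_\infty(V)$. In $Y_H=\ell_\infty(V)\oplus\mathbb R\oplus\ell_1(V)$, with the sum norm, consider the closed set
$$X_H=\Big\{(y,t,t\mu):\ \mu\text{ a probability vector on }V,\quad t\ge H+\sum_v\mu_v\|y-v\|\Big\}.$$
Any two points $\xi=(y,t,t\mu)$ and $\xi'=(y',t',t'\mu')$ of $X_H$ satisfy
$$t\|\mu-\mu'\|_1\le\|\xi-\xi'\|.\tag{6.1}$$

**Lipschitz connectedness.** Let $f=(y,t,t\mu)\colon S^m\to X_H$ be $\ell$-Lipschitz. On the open ball put $\delta(w)=1-|w|$. Take a Whitney partition of unity $(\phi_a)$ and points $z_a\in S^m$ such that $\sum|\nabla\phi_a|\le C_m/\delta$, and $|w-z_a|\le C_m\delta(w)$ on $\operatorname{spt}\phi_a$. Set
$$\bar y=\sum\phi_a\,y(z_a),\qquad\bar\mu=\sum\phi_a\,\mu(z_a),\qquad\bar t=\sum\phi_a\,t(z_a)+2C_m\ell\delta.$$
Then
$$\sum_v\bar\mu_v\|\bar y-v\|\le\sum_a\phi_a\big(\|\bar y-y(z_a)\|+t(z_a)-H\big)\le\bar t-H,$$
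so $(\bar y,\bar t,\bar t\bar\mu)$ takes values in $X_H$. As usual, $\bar y$ and $\bar t$ are $C'_m\ell$-Lipschitz extensions of $y$ and $t$.

On $\operatorname{spt}\phi_a\cap\operatorname{spt}\phi_b$ we have $\bar t\le t(z_a)+4C_m\ell\delta$. By (6.1), $\bar t\,\|\mu(z_a)-\mu(z_b)\|_1\le10C_m\ell\delta$ there. Since $\sum\nabla\phi_a=0$, it follows that $\bar t\,\|\nabla\bar\mu\|\le10C_m^2\ell$. Hence $\bar t\bar\mu$ is a $C''_m\ell$-Lipschitz extension of $t\mu$. Thus $X_H$ has $(\mathrm{LC}_m)$ with a constant independent of $H$.

**The cycle.** Let $\iota(v)=(v,2H,2He_v)$ and $T=\operatorname{Aff}(\iota\,\partial c^*)$. Since $\operatorname{mesh}(c^*)\le H$, this cycle lies in $X_H$. Its mass is $\lesssim H^k|\partial c^*|\lesssim|c^*|$. The prisms between $\iota$ and $v\mapsto(v,0,0)$, together with the affine realization of $c^*$ in $\ell_\infty(V)$, give
$$\operatorname{Fillvol}_{Y_H}(T)\lesssim H^d|\partial c^*|+|c^*|\lesssim|c^*|.$$

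**The lower bound.** For $\xi=(y,t,t\mu)\in X_H$, let $\nu(\xi)$ be the probability vector proportional to
$$\mu_v\cdot\min\{1,(3-\|y-v\|/t)_+\}.$$
By Markov's inequality the normalizing sum is at least $1/2$. With (6.1), this gives $\|\nu(\xi)-\nu(\xi')\|_1\lesssim\|\xi-\xi'\|/t$. The support of $\nu(\xi)$ has diameter at most $6t$. For $U\in\mathbf I_m(X_H)$ define the real chain
$$\chi(U)=\sum_{(v_0,\dots,v_m)\in V^{m+1}}U(\nu_{v_0},\dots,\nu_{v_m})\,[v_0,\dots,v_m].$$
Since $\sum_v\nu_v=1$, we have $\partial\chi=\chi\partial$. On the simplices of $T$ the $\nu_v$ are the barycentric coordinates, so $\chi(T)=\partial c^*$.

Let $R$ be a filling of $T$ in $X_H$, and put $c=\chi(R)$. In each chart $\varphi$ from (F4) we have $\sum_v|\nabla(\nu_v\circ\varphi)|\lesssim1/t$ almost everywhere. Also, $\nabla(\nu_v\circ\varphi)=0$ almost everywhere on $\{\nu_v\circ\varphi=0\}$. So at almost every point only simplices with $H+\operatorname{diam}\sigma\le7t$ contribute to the integrals defining $c$. Hadamard's inequality yields
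$$\sum_\sigma|c_\sigma|(H+\operatorname{diam}\sigma)^d\lesssim\mathbf M(R).$$
With $F=C|c^*|$, Proposition 6.1 now gives
$$\operatorname{Fillvol}_{X_H}(T)\gtrsim FH^{k+1}/\log H.$$
Both $\mathbf M(T)^{k+1}/F^k$ and the number of simplices of $T$ are at most $e^{CH\log H}$. Given a large $N$, choose $H$ comparable to $\mathcal L(N)$ with $e^{CH\log H}\le N$.

To obtain a single space, translate each $X_H$ so that it contains $0$. Let $Y$ be the $\ell_\infty$-sum of the $Y_H$, and let $X=Y\cap\prod_HX_H$. Extending coordinatewise shows that $X$ has $(\mathrm{LC}_m)$ for all $m$. Each $X_H$ is a $1$-Lipschitz retract of $X$, so the estimates persist. ∎

### 6.2. A negatively curved cube complex

Groups as in the next lemma underlie [JS]. The proof is an instance of Otto's method of amalgamation chains [Ott].

**Lemma 6.2.** *There is a finite group $G$, generated by elements $s_1,\dots,s_d$ of order two, with the following properties. Write $G_I=\langle s_i:i\in I\rangle$ and $G^i=\langle s_j:j\ne i\rangle$.*

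1. *For each $I$ there is a retraction $G\to G_I$ sending $s_i$ to $1$ for $i\notin I$.*
2. *The nerve $\mathcal N$ of the family of all cosets $gG^i$ is a flag complex without induced $4$-cycles.*

*Proof.* For $J\subset\{1,\dots,d\}$, let $F_J$ be the free product of the groups $\langle s_i\rangle\cong\mathbb Z/2$, $i\in J$. By induction on $|J|$ we construct finite quotients $G_J$ of $F_J$ such that the inclusions $F_I\to F_J$ and the retractions $F_J\to F_I$ descend. The retractions imply $G_I\cap G_{I'}=G_{I\cap I'}$. For $|J|\le1$ put $G_J=F_J$.

A *$J$-string* is formed from copies $C_1,\dots,C_n$ of $G_{I_1},\dots,G_{I_n}$, where $n\le4$ and $I_l\subsetneq J$. For each $l<n$ we identify, equivariantly for the right action, one $G_{I_l\cap I_{l+1}}$-orbit in $C_l$ with one in $C_{l+1}$. The two orbits used in the same copy must be disjoint. Let $s_i$ act on $C_l$ by right multiplication when $i\in I_l$, and let it fix all remaining points. This defines an action of $F_J$ on the string. Let $G_J$ be the permutation group induced on the disjoint union of the finitely many $J$-strings.

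Strings with $n=1$ provide the retractions. To check the inclusions, let $I\subsetneq J$ and split each $C_l$ into $G_{I\cap I_l}$-orbits. Such an orbit meets $C_l\cap C_{l+1}$ in at most one $G_{I\cap I_l\cap I_{l+1}}$-orbit, and likewise for $C_{l-1}\cap C_l$. Hence an $F_I$-orbit in the string is a copy of $G_I$ if it meets some $C_l$ with $I\subset I_l$, and is an $I$-string otherwise. In both cases $F_I$ acts through $G_I$. This completes the induction. Put $G=G_{\{1,\dots,d\}}$.

Suppose that $C_1,\dots,C_n\subset G$, with $n\in\{3,4\}$, are cosets of proper subgroups $G_{I_l}$ such that cyclically consecutive ones meet, but $C_{l-1}\cap C_l\cap C_{l+1}=\varnothing$ for $1<l<n$. Glue copies of them along $C_l\cap C_{l+1}$, $l<n$. This gives a string whose first and last copies are disjoint. Choose $g_l\in C_l\cap C_{l+1}$ and $g_0=g_n\in C_n\cap C_1$, and words $w_l\in F_{I_l}$ with $g_{l-1}w_l=g_l$. The word $w_1\cdots w_n$ is trivial in $G$, yet it moves a point of the first copy into the last. This is a contradiction.

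The case $n=4$ excludes induced $4$-cycles. The case $n=3$ shows that three pairwise intersecting cosets have a common point. Nonempty intersections are again such cosets, so by induction the same holds for any finite number of them. Hence $\mathcal N$ is flag. ∎

Let $W$ be the right-angled Coxeter group with nerve $\mathcal N$, and let $\hat W=W\rtimes G$. Let $t_i\in W$ be the generator corresponding to the vertex $G^i$. Then $\hat W$ is presented by $G$ and the involutions $t_i$, subject to $[t_i,t_j]=[t_i,s_j]=1$ for $i\ne j$.

For a right $\hat W$-set $\Omega$, let $Q(\Omega)$ be the quotient of $\Omega\times[0,1]^d$ by the identifications
$$(a,y)\sim(as_i,y)\ \text{ if }y_i=0,\qquad(a,y)\sim(at_i,y)\ \text{ if }y_i=1.$$
We use the cubical length metric, and we triangulate each cube according to the order of the coordinates.

The complex $D=Q(\hat W)$ is the Davis complex of $W$, and $\hat W$ acts on it properly and cocompactly. By Lemma 6.2(2) and Gromov's no-square criterion, $D$ carries a bilipschitz equivalent $\hat W$-invariant CAT$(-1)$ metric, made of small regular hyperbolic cubes. See [Gr2, Section 4.2] and [Dav, Appendix I.6].

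The Tits representation of $W$ is faithful and integral [Dav, Appendix D], so $\hat W$ embeds in some $\mathrm{GL}_n(\mathbb Z)$. Matrix entries grow at most exponentially with word length. Reducing modulo a suitable integer therefore gives, for each $R\ge1$, a quotient of $\hat W$ of order at most $e^{CR}$ whose kernel has no nontrivial element of word length $\le R$. The kernel is normal and the action is cocompact. So, after changing $C$, we may assume that nontrivial elements of the kernel move every point of $D$ by at least $R$.

### 6.3. Straightening

Bounded straightening is classical [Gr1], [Min]. We also need a logarithmic bound on the chain homotopy.

**Lemma 6.3.** *On real chains of degree $\le d$ on the vertex set of $D$ there are a $\hat W$-equivariant chain map $\operatorname{str}$ and a $\hat W$-equivariant homotopy $h$ with $\partial h+h\partial=\operatorname{str}-\mathrm{id}$ such that, for every simplex $\sigma$:*

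1. *$\operatorname{mesh}(\operatorname{str}\sigma)\lesssim1$, and all vertices of $\operatorname{str}\sigma$ and $h\sigma$ lie within $C(1+\operatorname{diam}\sigma)$ of $\sigma$.*
2. *If $\dim\sigma\ge2$, then $|\operatorname{str}\sigma|\lesssim1$ and $|h\sigma|\lesssim\log(2+\operatorname{diam}\sigma)$.*

*Proof.* We use the CAT$(-1)$ metric. For points $y_0,\dots,y_m\in D$, define the chain $\langle y_0,\dots,y_m\rangle$ by writing each point in barycentric coordinates and expanding multilinearly. It has norm at most $1$, is alternating, is Lipschitz in each entry, and obeys the usual boundary formula.

On vertices put $\operatorname{str}=\mathrm{id}$ and $h=0$. For an edge $e$, let $\gamma$ be its unit speed geodesic, of length $\ell$, extended to $\mathbb R$ by constants. Define
$$q_\tau e=\frac1\tau\int_{\mathbb R}\langle\gamma(t),\gamma(t+\tau)\rangle\,dt,\qquad h_\tau e=\frac1{2\tau}\int_{\mathbb R}\langle\gamma(t-\tau),\gamma(t),\gamma(t+\tau)\rangle\,dt.$$
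Both change sign when $e$ is reversed. Directly from the definitions,
$$\partial q_\tau e=\partial e,\qquad\partial h_\tau e=q_\tau e-q_{2\tau}e,\qquad|h_\tau e|\le\ell/(2\tau),\qquad\lim_{\tau\to\infty}q_\tau e=e.$$
Put $\operatorname{str}e=q_1e$ and $he=\sum_{j\ge0}h_{2^j}e$, so that $\partial he=\operatorname{str}e-e$.

Let $\sigma$ be a triangle. Its three internal points divide the sides into three pairs of legs, the two legs of a pair having equal length and a common vertex. By comparison with the hyperbolic plane, corresponding points at distance $u$ from the internal points are within $Ce^{-u}$ of each other. Let $\tau\ge1$. At parameters of distance $u>\tau$ from the internal points, the integrands for adjacent sides thus cancel up to an error $Ce^{-(u-\tau)}$. The remaining parameters have measure at most $6\tau$. Hence $|q_\tau\partial\sigma|+|h_\tau\partial\sigma|\lesssim1$. Using $|h_\tau e|\le\ell/(2\tau)$ for $\tau>\operatorname{diam}\sigma$, we obtain
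$$|\operatorname{str}\partial\sigma|\lesssim1,\qquad|h\partial\sigma|\lesssim\log(2+\operatorname{diam}\sigma).\tag{6.2}$$

We claim that a cycle $z$ of positive degree and mesh $\lesssim1$ in a ball $B(o,R)$ bounds a chain of norm $\lesssim|z|$ and mesh $\lesssim1$ in $B(o,R+C)$. Let $\pi_n$ be the nearest point projection onto $B(o,n)$, and order the vertices. Apply to $z$ the sum over $n\ge0$ of the prism operators
$$[v_0,\dots,v_m]\mapsto\sum_l(-1)^l\langle\pi_nv_0,\dots,\pi_nv_l,\pi_{n+1}v_l,\dots,\pi_{n+1}v_m\rangle.$$
The result has boundary $z$. For a simplex at distance $u$ from $o$, the terms with $n\ge u+C$ vanish. Since $m\ge1$, every other term has two entries which are images under the same projection. By comparison these are within $Ce^{n-u}$ of each other, so the term has norm $\lesssim e^{n-u}$. Summing over $n$ proves the claim.

For $\dim\sigma\ge2$, choose a vertex $o$ of $\sigma$. Inductively let $\operatorname{str}\sigma$ be this filling of $\operatorname{str}\partial\sigma$, and put $h\sigma=o*(\operatorname{str}\sigma-\sigma-h\partial\sigma)$. To obtain equivariance, do this for one simplex in each orbit and average, with orientation signs, over its finite stabilizer. The estimates follow from (6.2) by induction. ∎

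### 6.4. Proof of Proposition 6.1

**Subdivision.** For a $\hat W$-set $\Omega$ put $\Omega'=\Omega\times\{0,1,2\}^d$. Let the generators act on $(a,b)\in\Omega'$ as follows.

- If $b_i=0$, then $s_i$ acts on $a$. Otherwise it interchanges $b_i=1$ and $b_i=2$.
- If $b_i=2$, then $t_i$ acts on $a$. Otherwise it interchanges $b_i=0$ and $b_i=1$.

The $s_i$ preserve $I=\{i:b_i=0\}$. For fixed $I$ they act through $G_I\times(\mathbb Z/2)^{d-|I|}$, so they satisfy the relations of $G$ by Lemma 6.2(1). The other relations of $\hat W$ are immediate. Thus $\Omega'$ is a $\hat W$-set.

Map $(a,b,y)$ to $(a,y')$, where $y'_i$ equals $y_i/3$, $(2-y_i)/3$ or $(2+y_i)/3$ for $b_i=0,1,2$ respectively. This respects the identifications and defines a $\frac13$-Lipschitz map $Q(\Omega')\to Q(\Omega)$.

**The tower.** Let $J$ be the least integer with $3^J\ge H^d$. Let $\Phi$ be the finite quotient from Section 6.2 for $R=C_0H$, where $C_0$ is large in terms of $d$. Let $\Omega_J$ be a point. For $i=J-1,\dots,0$, let $\Omega_i$ be an orbit in $\Omega'_{i+1}\times\Phi$. Then
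$$\#\Omega_0\le(3^d\,\#\Phi)^J\le e^{CH\log H}.$$

Put $Q_i=Q(\Omega_i)$, with vertex set $V_i$. There are $\frac13$-Lipschitz maps $Q_i\to Q_{i+1}$. Composing them down to $Q_J=[0,1]^d$ and scaling by $3^J$ gives $3^i$-Lipschitz maps $x_i\colon Q_i\to[0,3^J]^d$.

Let $g\colon V_i\to V_{i+1}$ send each vertex to a vertex of a cube containing its image. Put $V=V_0$. The iterates $f_i\colon V\to V_i$ of $g$ satisfy
$$d(f_iv,f_iw)\le3^{-i}d(v,w)+3\sqrt d.\tag{6.3}$$

The map $x_0$ sends each cube of $Q_0$ isometrically onto a unit grid cube. By induction along the tower, two cubes glued along a facet are sent to opposite sides of its image, unless that image lies in $\partial[0,3^J]^d$. In particular, all grid cubes have equally many preimages.

Let $c^*$ be the sum of the $d$-simplices of the triangulation of $Q_0$, oriented so that $x_0$ preserves orientation. Its boundary lies over $\partial[0,3^J]^d$. Hence
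$$|c^*|=d!\,\#\Omega_0,\qquad|\partial c^*|\lesssim3^{-J}|c^*|\le H^{-d}|c^*|.$$

**Enclosed volume at each level.** For $i<J$, the space $Q_i$ is the quotient of $D$ by a subgroup of the kernel of $\hat W\to\Phi$. A simplex on $V_i$ of diameter less than $C_0H/4$ has an isometric lift, unique up to deck transformations. So $\operatorname{str}$ and $h$ descend to such simplices. We choose $C_0$ so that this covers all chains of mesh $\lesssim H$ used below.

For a real $k$-cycle $z$ with vertices in $\mathbb R^d$, let $\operatorname{vol}(z)$ be the total signed volume of any affine $d$-chain bounded by $z$. For a $k$-cycle $z$ on $V_i$ of mesh $\lesssim H$, put
$$A_i(z)=\operatorname{vol}(x_i\operatorname{str}z)\quad(i<J),\qquad A_J=0.$$
Lemma 6.3 gives, for $i<J$,
$$|A_i(\partial b)|\lesssim3^{id}|b|\qquad\text{if }\operatorname{mesh}(b)\lesssim H,\tag{6.4}$$
$$|A_i(z)-\operatorname{vol}(x_iz)|\lesssim3^{id}|z|\qquad\text{if }\operatorname{mesh}(z)\lesssim1.\tag{6.5}$$
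We claim that
$$|A_i(z)-A_{i+1}(gz)|\lesssim3^{id}|z|\log H\qquad\text{if }\operatorname{mesh}(z)\lesssim H.\tag{6.6}$$

Put $y=\operatorname{str}z$. Because $k\ge2$, we have $|y|\lesssim|z|$ and $|hz|\lesssim|z|\log H$. For $i=J-1$, the claim follows by coning $x_iy$ inside $[0,3^J]^d$.

Let $i<J-1$. Since $y-z=\partial hz$, (6.4) gives $|A_{i+1}(gy)-A_{i+1}(gz)|\lesssim3^{id}|z|\log H$. By (6.5), $|A_{i+1}(gy)-\operatorname{vol}(x_{i+1}gy)|\lesssim3^{id}|z|$. Finally, $x_{i+1}g$ and $x_i$ differ by at most $C3^i$, so the prisms between them give $|\operatorname{vol}(x_{i+1}gy)-\operatorname{vol}(x_iy)|\lesssim3^{id}|z|$. Since $\operatorname{vol}(x_iy)=A_i(z)$, this proves (6.6).

**Conclusion.** Let $\partial c=\partial c^*$. Write $c=c_0+\dots+c_J$, assigning each simplex to the least $i<J$ for which its diameter is at most $3^iH$, and to $J$ if there is no such $i$. Put $z_{-1}=\partial c^*$ and, for $0\le i<J$,
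$$z_i=\partial(c^*-c_0-\dots-c_i)=\partial(c_{i+1}+\dots+c_J).$$
The first expression and (6.3) show that $\operatorname{mesh}(f_iz_i)\lesssim H$. The second shows that $|z_i|\lesssim\sum_{l>i}|c_l|$. By (6.4) and (6.6),
$$|A_i(f_iz_{i-1})-A_{i+1}(f_{i+1}z_i)|\lesssim3^{id}\log H\sum_{l\ge i}|c_l|.$$
Sum over $0\le i<J$. Using $A_J=0$, (6.5), and $\operatorname{vol}(x_0\partial c^*)=\#\Omega_0$, we get
$$|c^*|\lesssim|\partial c^*|+\log H\sum_l3^{ld}|c_l|.$$
For large $H$ the first term on the right can be absorbed. Every simplex $\sigma$ of $c_l$ satisfies $3^lH\le3(H+\operatorname{diam}\sigma)$, and the proposition follows. ∎
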